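# A short proof of global well-posedness for the cubic NLS on $\mathbb R^2$ below the energy space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that the defocusing cubic Schrödinger equation on $\mathbb R^2$ is globally well-posed in $H^s$ for $s>1/4$, and in fact for every $s>0$. Beyond the classical Cauchy theory, the proof uses the linear Strichartz estimates, the continuity equation for the mass, and the energy. It uses no Morawetz or virial inequality, no $I$-operator, and no dyadic decomposition of the nonlinearity.

## 1. Introduction

Consider

$$
iu_t+\Delta u=F(u):=|u|^2u,\qquad u(0)=u_0\in H^s(\mathbb R^2). \tag{1}
$$

**Theorem 1.** *Let $s>0$. For every $u_0\in H^s(\mathbb R^2)$, problem (1) has a unique global solution $u\in C(\mathbb R;H^s)\cap L^4_{\rm loc}(\mathbb R;L^4)$. It depends continuously on $u_0$ on compact time intervals. If $0<s<1$, $\|u_0\|_{H^s}\le M$ and $\varepsilon>0$, then*

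$$
\|u(t)\|_{H^s}\le C(s,\varepsilon,M)\,(1+|t|)^{\varepsilon}. \tag{2}
$$

This contains the main theorem of Dodson [8], which is global well-posedness for $s>1/4$. It also improves the growth exponent $\frac{s(1-s)}{8s-2}+$ obtained there.

### Previous results

Bourgain [1] proved global well-posedness for $s>3/5$. Colliander, Keel, Staffilani, Takaoka and Tao reached $s>4/7$ with the $I$-method [5], and $s>1/2$ with a resonant correction to the energy [6]. Almost Morawetz estimates then gave $s>2/5$ (Colliander–Grillakis–Tzirakis [4]), $s>1/3$ (Colliander–Roy [7]) and $s>1/4$ [8]. The proof in [8] relies on the multilinear $X^{s,b}$ estimates of [6].

Dodson [10] later proved global well-posedness and scattering in $L^2$. His proof uses concentration compactness, long-time Strichartz estimates in $U^2$ spaces, and interaction Morawetz estimates.

Recently Wang [19] gave a direct proof of the $L^2$ theorem, together with a separate, easier proof for $s>0$. The latter is the simplest earlier proof of the theorem of [8] that I know. It runs a bootstrap on a modified energy, an $L^4$ norm, and a supremum of translated bilinear norms. It uses the bilinear virial identity of Planchon and Vega [15], dyadic decompositions, the Christ–Kiselev lemma, and an interval-counting argument for the intermediate frequencies.

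### What is new

The statement of Theorem 1 is known from [10, 19]. The contribution is the proof, which needs none of the tools just listed. It rests on one linear recursion, (11) below, for a Strichartz norm of the high-frequency tail of $u$. Three observations make this possible.

1. We work close to the false endpoint $L^2_tL^\infty_x$, at the cost of an arbitrarily small power of the time. Every part of $u$ with small mass is then a small potential, by Hölder's inequality alone. This handles all interactions between comparable frequencies.
2. Only the interaction of a fast wave with the very slow part of $u$ remains. It is controlled by a functional of two *mass* densities, differentiated once. No momentum identity is needed.
3. All norms are ordinary Lebesgue norms, so sharp Fourier cutoffs are allowed. The whole tail splits into just four pieces, and each truncation error takes a few lines.

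Several ingredients have precedents. Long-time Strichartz estimates, and the use of a frequency recursion to beat a polynomial loss, are due to Dodson [9, 11]. One-sided interaction functionals go back to Glimm [14], and are used for bilinear Schrödinger estimates in [15, 18].

The closest relative of Steps 3 and 4 below is the work of Su and Zhao [16] on the cubic equation in $\mathbb R^3$. They pair high-frequency mass with low-frequency energy through a band-limited directional weight, obtain positivity from Plancherel's theorem, and induct on frequency. They also use the $I$-method and interaction Morawetz estimates. The truncated energy and the polynomial time scale used here also appear in [19]. The fact that truncation errors contain two high-frequency factors is familiar from [5].

## 2. Notation and standard facts

Write $\langle f,g\rangle=\int f\bar g\,dx$ and $E(f)=\frac12\|\nabla f\|_2^2+\frac14\|f\|_4^4$. The Fourier transform is unitary and turns $\nabla$ into $i\xi$. The *spectrum* of a function is the support of its spatial Fourier transform. Let $P_L$ be the sharp Fourier projection to the square $\square_L=[-L,L]^2$, and let $Q_L=1-P_L$.

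We use the following textbook facts.

**(F1) Cauchy theory** ([2, 3], [17, Ch. 3]). For $0<s<1$, problem (1) is locally well-posed in $H^s$, in the class $C_tH^s\cap L^4_{t,x}$, for a time depending only on $s$ and an upper bound for $\|u_0\|_{H^s}$. For $s\ge1$ it is globally well-posed. The $L^2$ norm is conserved. Data in $H^2$ give solutions in $C_tH^2\cap C^1_tL^2$, and this regularity justifies all computations in Section 3.

**(F2) Strichartz estimates** ([17, Ch. 2]). Call $(q,r)$ admissible if $\frac1q+\frac1r=\frac12$ and $2\le r<\infty$. For admissible $(q,r)$ and $(\tilde q,\tilde r)$, on $[0,T]\times\mathbb R^2$ and uniformly in $T$,

$$
\|f\|_{L^{\tilde q}_tL^{\tilde r}_x}\lesssim\|f(0)\|_2+\|(i\partial_t+\Delta)f\|_{L^{q'}_tL^{r'}_x}.
$$

**(F3) M. Riesz's theorem** ([13, Ch. 3]). For $1<p<\infty$, the Fourier projections to axis-parallel rectangles, bounded or unbounded, are uniformly bounded on $L^p(\mathbb R^2)$.

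**(F4) Bernstein and Gagliardo–Nirenberg inequalities** ([17, App. A]). If $f$ has spectrum in $\square_1$ and $2\le p\le\infty$, then $\|\Delta f\|_p\lesssim\|f\|_p\lesssim\|f\|_2$. For all $f\in H^1$, we have $\|f\|_4^4\lesssim\|f\|_2^2\|\nabla f\|_2^2$.

Fix an integer $r\ge4$, which will be large, and define $q$ by $\frac1q+\frac1r=\frac12$. Both $(q,r)$ and $(r,q)$ are admissible. On $[0,T]\times\mathbb R^2$ put

$$
\|f\|_W=\|f\|_{L^r_tL^q_x},\qquad \|f\|_Z=\|f\|_{L^{q'}_tL^{r'}_x},\qquad
\|f\|_S=\sup_t\|f(t)\|_2+\|f\|_{L^q_tL^r_x}+\|f\|_W .
$$

For large $r$, the norm $W$ is close to $L^\infty_tL^2_x$. By (F2), $\|f\|_S\lesssim\|f(0)\|_2+\|(i\partial_t+\Delta)f\|_Z$. By (F3), $Q_L$ and all projections to rectangles are uniformly bounded in these three norms. Hölder's inequality gives

$$
\|fg\|_{L^2_{t,x}}\le\|f\|_W\|g\|_S,\qquad
\|fg\|_Z\le\|f\|_W\|g\|_{L^2_{t,x}},\qquad
\|fg\|_{L^1_{t,x}}\le\|f\|_Z\|g\|_S. \tag{3}
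$$

In particular, two factors in $W$ and one in $S$ give a product in $Z$. Two factors in $W$ and two in $S$ give a product in $L^1_{t,x}$.

## 3. High frequencies stay small for a long time

**Proposition 2.** *Given $r$ and $M$, there are $\delta_0,C>0$ with the following property. Suppose that $0<\delta\le\delta_0$ and that $u_0\in H^2$ satisfies*

$$
\|u_0\|_2\le M,\qquad \|\min(|\xi|,1)\,\hat u_0\|_2\le\delta .
$$

*Then the solution of (1) satisfies $\|Q_1u(t)\|_2\le C\delta$ for $0\le t\le\delta^{-r/10}$.*

**Proof.** Implicit constants depend only on $r$ and $M$. Put $A=\delta^{-1/10}$, which is large. Let $T\le A^r$, take all space-time norms on $[0,T]\times\mathbb R^2$, and set

$$
X(L)=\|Q_Lu\|_S .
$$

By (F3), $X(L')\lesssim X(L)$ for $L'\ge L$. We will show that the hypothesis

$$
X(1)+\sup_{t\le T}\|\nabla P_1u(t)\|_2\le A^{-8} \tag{4}
$$

implies

$$
X(1)\lesssim A^{-10}=\delta,\qquad \sup_{t\le T}\|\nabla P_1u(t)\|_2\lesssim A^{-9}. \tag{5}
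$$

This suffices. The left side of (4) is continuous in $T$ and is at most $3A^{-10}$ at $T=0$. For large $A$, (5) strictly improves (4). Hence both hold for $T=A^r$.

Assume (4) from now on.

### Step 1. Most of $u$ is very slow

Fix an even Schwartz function $\kappa\ge0$ on $\mathbb R$ with $\int\kappa=1$ and spectrum in $[-1,1]$. Set

$$
\mu=A^{-6},\qquad \kappa_\mu(\tau)=\mu\kappa(\mu\tau),\qquad k(z)=\kappa_\mu(z_1)\kappa_\mu(z_2),\qquad m=k*u .
$$

Then $m$ has spectrum in $\square_\mu$, and $m=k*P_Lu$ for every $L\ge\mu$. At each time,

$$
\|P_1u-m\|_2\le\|\nabla P_1u\|_2\int|z|\,k(z)\,dz\lesssim A^{-8}\mu^{-1}=A^{-2}.
$$

Since $T^{1/r}\le A$, (F4) gives $\|f\|_W\lesssim A\sup_t\|f(t)\|_2$ whenever $f$ has spectrum in $\square_1$. Apply this to $P_1u$ and to $P_1u-m$, and add $\|Q_1u\|_W\le A^{-8}$. We obtain

$$
\|u\|_W\lesssim A,\qquad \|u-m\|_W\lesssim A^{-1}. \tag{6}
$$

### Step 2. Two bounds for the nonlinearity

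In Steps 2–4, let $\mu\le L\le1$. The function $F(P_Lu)$ has spectrum in $\square_{3L}$, and

$$
|F(u)-F(P_Lu)|\lesssim(|u|^2+|Q_Lu|^2)\,|Q_Lu|. \tag{7}
$$

So (3) and (6) give

$$
\|Q_{3L}F(u)\|_Z\lesssim\|F(u)-F(P_Lu)\|_Z\lesssim A^2X(L). \tag{8}
$$

Next let $b(t,x)$ be real, with $|b|\lesssim1$ and spectrum in $\square_L$. We claim that

$$
\int_0^T\big|\operatorname{Im}\langle P_{5L}F(u),\,bP_{5L}u\rangle\big|\,dt\lesssim A^2X(L)^2. \tag{9}
$$

At each time, the operator $B=P_{5L}\,b\,P_{5L}-b$ is self-adjoint and satisfies $BP_{3L}=0$. Therefore $B=Q_{3L}BQ_{3L}$. Since $\langle F(u),bu\rangle$ is real,

$$
\operatorname{Im}\langle P_{5L}F(u),bP_{5L}u\rangle=\operatorname{Im}\langle F(u),Bu\rangle=\operatorname{Im}\langle Q_{3L}F(u),BQ_{3L}u\rangle .
$$

By (F3), $\|BQ_{3L}u\|_S\lesssim X(L)$. Now (9) follows from (3) and (8).

### Step 3. Fast mass overtakes slow mass

We prove that

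$$
\|m\,Q_{6L}u\|_{L^2_{t,x}}\lesssim(\mu/L)^{1/2}A\,X(L). \tag{10}
$$

This gains the factor $(\mu/L)^{1/2}$ over Hölder's inequality.

The complement of $\square_{6L}$ is the disjoint union of the four rectangles $\{\pm\xi_1>6L\}$ and $\{|\xi_1|\le6L,\ \pm\xi_2>6L\}$. Let $\Pi$ be the projection to one of them. Choose $e\in\{\pm e_1,\pm e_2\}$ so that $e\cdot\xi>6L$ on that rectangle, and put

$$
h=\Pi u,\qquad v=P_{5L}u .
$$

It suffices to bound $mh$. Let $a(\tau)=\int_{-\infty}^\tau\kappa_\mu$, so that $0\le a\le1$, and define

$$
J(t)=\iint a\big(e\cdot(x-y)\big)\,|h(t,x)|^2\,|v(t,y)|^2\,dx\,dy .
$$

Then $0\le J\le M^2X(L)^2$. Apply the continuity equation

$$
\partial_t|f|^2=-2\operatorname{div}\operatorname{Im}(\bar f\,\nabla f)+2\operatorname{Im}\big(\bar f\,(i\partial_t+\Delta)f\big)
$$

to $h$ and to $v$, and integrate by parts. This gives

$$
\tfrac12J'=D+\operatorname{Im}\langle\Pi F(u),b_1h\rangle+\operatorname{Im}\langle P_{5L}F(u),b_2v\rangle,
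$$

where, with $\partial_e=e\cdot\nabla$,

$$
D=\iint\kappa_\mu\big(e\cdot(x-y)\big)\Big[\operatorname{Im}(\bar h\,\partial_eh)(x)\,|v(y)|^2-|h(x)|^2\operatorname{Im}(\bar v\,\partial_ev)(y)\Big]dx\,dy,
$$

$$
b_1(x)=\int a\big(e\cdot(x-y)\big)|v(y)|^2dy,\qquad b_2(y)=\int a\big(e\cdot(x-y)\big)|h(x)|^2dx .
$$

Both $b_1$ and $b_2$ take values in $[0,M^2]$. Since $a'=\kappa_\mu$, the function $a$ has spectrum in $[-\mu,\mu]$, so $b_2$ has spectrum in $\square_\mu\subset\square_L$. We bound the $b_2$ term by (9). We bound the $b_1$ term by (3) and (8), using $\Pi=\Pi Q_{3L}$. Integration in time yields

$$
\int_0^TD\,dt\lesssim A^2X(L)^2 .
$$

To bound $D$ from below, put $g_z(x)=h(x)\overline{v(x-z)}$. For $y=x-z$, the bracket in $D$ equals $\operatorname{Im}(\bar g_z\,\partial_eg_z)(x)$. The spectrum of $g_z$ lies in the half-plane $e\cdot\xi\ge6L-5L=L$. By Plancherel's theorem,

$$
D=\int\kappa_\mu(e\cdot z)\int(e\cdot\xi)\,|\hat g_z(\xi)|^2\,d\xi\,dz\ \ge\ L\int\kappa_\mu(e\cdot z)\,\|g_z\|_2^2\,dz .
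$$

Finally, $|m|^2=|k*v|^2\le k*|v|^2$ by Jensen's inequality, and $k(z)\lesssim\mu\,\kappa_\mu(e\cdot z)$. Hence

$$
\|mh\|_2^2\le\int k(z)\,\|g_z\|_2^2\,dz\lesssim\frac\mu L\,D .
$$

Integrating in time and summing over the four rectangles proves (10).

### Step 4. The recursion

Put $w=Q_{6L}u$. Since $w=Q_{6L}(u-m)$, (6) gives $\|w\|_W\lesssim A^{-1}$. By (7) with $6L$ in place of $L$,

$$
|F(u)-F(P_{6L}u)|\lesssim\big(|m|^2+|u-m|^2+|w|^2\big)|w| .
$$

Also $Q_{18L}F(P_{6L}u)=0$. The Strichartz estimate and (3) therefore give

$$
X(18L)\lesssim\|Q_{18L}u_0\|_2+\|m\|_W\|mw\|_{L^2_{t,x}}+\big(\|u-m\|_W^2+\|w\|_W^2\big)\|w\|_S .
$$

The first term is at most $\delta/L$. By (6), (10) and $\mu^{1/2}=A^{-3}$, the second is $\lesssim L^{-1/2}A^{-1}X(L)$. The third is $\lesssim A^{-2}X(L)$. Thus

$$
X(18L)\lesssim L^{-1}\big(\delta+A^{-1}X(L)\big)\qquad(\mu\le L\le1). \tag{11}
$$

To start the recursion, (F3), (F4) and (4) give the crude bound

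$$
X(L)\lesssim X(1)+\|P_1u\|_S\lesssim1+T\lesssim A^r .
$$

Let $n=r+10$. Apply (11) $n$ times, starting from $L=18^{-n}/5$. This starting value depends only on $r$, so it exceeds $\mu$ when $A$ is large, and the factors $L^{-1}$ are constants. We get

$$
X(1/5)\lesssim\delta+A^{-n}A^r=2\delta . \tag{12}
$$

This implies the first half of (5).

### Step 5. The energy

Now put

$$
v=P_1u,\qquad w=Q_1u,\qquad \ell=P_{1/5}u,\qquad G(f)=-\Delta f+P_1F(f).
$$

Then $iv_t=G(v)+P_1\big(F(u)-F(v)\big)$. Both $v_t$ and $G(v)$ have spectrum in $\square_1$, so

$$
\frac d{dt}E(v)=\operatorname{Re}\langle v_t,G(v)\rangle=\operatorname{Im}\langle F(u)-F(v),G(v)\rangle .
$$

Let $R=2|\ell|^2w+\ell^2\bar w$, which is the differential of $F$ at $\ell$ applied to $w$. The functions $|\ell|^2$ and $\ell^2$ have spectrum in $\square_{2/5}$, and $G(\ell)$ has spectrum in $\square_{3/5}$. Since $\hat w$ vanishes on $\square_1$, we have $\langle R,G(\ell)\rangle=0$. Therefore

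$$
\frac d{dt}E(v)=\operatorname{Im}\langle F(u)-F(v),\,G(v)-G(\ell)\rangle+\operatorname{Im}\langle F(u)-F(v)-R,\,G(\ell)\rangle. \tag{13}
$$

Set $\beta=|w|+|v-\ell|$ and $\alpha=|\ell|+\beta$. By (F3), (6) and (12), we have $\|\alpha\|_W\lesssim A$ and $\|\beta\|_S\lesssim\delta$. Expanding the cubic $F$ around $\ell$ gives

$$
|F(u)-F(v)|\lesssim\alpha^2\beta,\qquad |F(u)-F(v)-R|\lesssim\alpha\beta^2 .
$$

By (F4), $|v|+|\ell|\lesssim1$. Hence (F3) and (F4) give

$$
\|G(v)-G(\ell)\|_S\lesssim\|v-\ell\|_S\lesssim\delta,\qquad \|G(\ell)\|_W\lesssim\|\ell\|_W\lesssim A .
$$

So each term of (13) has two factors of size $O(A)$ in $W$ and two of size $O(\delta)$ in $S$. By (3),

$$
\int_0^T\Big|\frac d{dt}E(v)\Big|\,dt\lesssim A^2\delta^2 .
$$

By (F4), $E(v(0))\lesssim\|\nabla P_1u_0\|_2^2\lesssim\delta^2$. Consequently

$$
\|\nabla v(t)\|_2^2\le2E(v(t))\lesssim A^2\delta^2=A^{-18}\qquad(0\le t\le T).
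$$

This is the second half of (5). ∎

## 4. Proof of Theorem 1

By (F1), we may assume $0<s<1$. By the symmetry $u(t)\mapsto\bar u(-t)$, it suffices to consider $t\ge0$. Fix $\varepsilon,M,T>0$, and choose an integer $r$ with $sr/10\ge2+1/\varepsilon$. Constants now depend only on $s$, $\varepsilon$ and $M$.

First let $u_0\in H^2$ be nonzero, with $\|u_0\|_{H^s}\le M$. For $N\ge1$ put

$$
\delta_N=\|\min(|\xi|/N,1)\,\hat u_0\|_2\le MN^{-s}.
$$

The function $u^N(t,x)=N^{-1}u(t/N^2,x/N)$ solves the same equation and has the same mass. Its datum satisfies $\|\min(|\xi|,1)\,\widehat{u^N}(0)\|_2=\delta_N$. Moreover,

$$
\delta_N^{-r/10}\ge M^{-r/10}N^{2+1/\varepsilon}.
$$

Hence there is $N_0=C(s,\varepsilon,M)(1+T)^\varepsilon\ge1$ such that $\delta_N\le\delta_0$ and $N^2T\le\delta_N^{-r/10}$ for all $N\ge N_0$. Proposition 2, applied to $u^N$, gives

$$
\|Q_Nu(t)\|_2=\|Q_1u^N(N^2t)\|_2\lesssim\delta_N\qquad(0\le t\le T,\ N\ge N_0).
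$$

Let $N$ run over $N_0,2N_0,4N_0,\dots$. Since $0<s<1$, we have $\sum_NN^{2s}\min(|\xi|/N,1)^2\lesssim|\xi|^{2s}$. Plancherel's theorem now gives, for $0\le t\le T$,

$$
\|u(t)\|_{H^s}^2\lesssim N_0^{2s}\|u_0\|_2^2+\sum_NN^{2s}\delta_N^2\lesssim N_0^{2s}+\|u_0\|_{H^s}^2\lesssim(1+T)^{2\varepsilon}.
$$

This proves (2) for data in $H^2$.

For general $u_0$ with $\|u_0\|_{H^s}\le M$, the data $P_ju_0$, $j=1,2,\dots$, lie in $H^2$, obey the same bound, and converge to $u_0$ in $H^s$. Their solutions are bounded in $H^s$ on $[0,T]$ by a constant $K$ independent of $j$. Cover $[0,T]$ by finitely many intervals whose length is the local existence time for the bound $K$, and apply (F1) on each in turn. This shows that the solution with datum $u_0$ exists on $[0,T]$, is the limit of the approximating solutions, and satisfies (2). Uniqueness and continuous dependence follow from (F1) on the same intervals. Since $T$ was arbitrary, the theorem follows. ∎

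## 5. Remarks

**The focusing equation.** The sign of the nonlinearity enters only through the coercivity of the energy, in (F1) and in the last line of Step 5. By Weinstein's sharp Gagliardo–Nirenberg inequality [20], the proof therefore also applies to the focusing equation with mass below that of the ground state. The constants then depend on the mass gap as well. This conclusion is known from [12].

**The endpoint.** The hypothesis $s>0$ makes the rescaled time $N^2T$ at most a power of $1/\delta_N$. The argument does not give the case $s=0$ or scattering, for which see [10, 19].
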